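\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\dm}{{\partial M}}
\newcommand{\gE}{g_{Eucl}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\flux}{flux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Self-touching balls and Bartnik mass minimizers: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Jauregui showed that a flat 3-ball in $\bR^3$ which touches itself at finitely many
boundary points has Bartnik mass zero, yet has no extension of least mass. We give a short proof,
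in which the extensions are built directly from one harmonic function. They are smooth across the
boundary and contain no closed minimal surfaces, so the result also holds for Bartnik's original
definition of the mass.

We also give a short proof of the companion theorem, that a minimizer, when there is one, is static
vacuum with positive potential and matching boundary mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Bartnik \cite{Ba1} proposed to measure the mass of a bounded region in a time-symmetric initial
data set by the smallest total mass of an asymptotically flat space containing it, with no horizon
allowed to hide the region. Two questions arise at once: whether the smallest value is attained,
and what a space attaining it looks like. Anderson and Jauregui \cite{AJ} answered both. The purpose
of this paper is to give simpler proofs of their two theorems. We begin with the definitions, which
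are those of \cite{AJ}.

Let $B \subset \bR^3$ be the open unit ball and $M = \bR^3 \setminus B$. Fix $k \geq 3$,
$\alpha \in (0,1)$ and $\delta \in (\frac12,1)$. A smooth metric $g$ on $M$ is \emph{asymptotically
flat} (AF) if $g - \gE$ lies in the weighted H\"older space $C^{k,\alpha}_\delta$ of tensors decaying
like $|x|^{-\delta}$. We write $s = s(g)$ for the scalar curvature, $N$ for the unit normal of $\dm$
pointing into $M$, and $H = H(g)$ for the mean curvature of $\dm$ with respect to $N$.

A \emph{region} is a ball $\Omega \cong \bar B$ with a smooth metric $g_\Omega$ of non-negative
scalar curvature. Let $\gamma$ and $H_0$ be the induced metric and outward mean curvature of its
boundary. An \emph{admissible extension} is an AF metric $g$ on $M$ such that
\begin{equation}\label{adm}
s(g) \geq 0, \qquad s(g) \in L^1(M), \qquad g|_{T\dm} = \gamma, \qquad H(g) \leq H_0 .
\end{equation}
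A \emph{horizon} is a closed immersed minimal surface in $M$ which meets every path from $\dm$ to
infinity; it may touch or coincide with $\dm$. The Bartnik mass is
\begin{equation}\label{bm}
m_B(\Omega,g_\Omega) = \inf\{ m_{ADM}(g) : g \text{ is an admissible extension with no horizon}\}.
\end{equation}

Bartnik conjectured \cite{Ba1}, \cite{Ba2} that when $H_0>0$ the infimum is attained, and that a
minimizer solves the static vacuum equations
\begin{equation}\label{stat}
D^2u = u\Ric, \qquad \Delta u = 0 .
\end{equation}
The second assertion is true.

\begin{theorem}[{\cite[Theorem 1.1]{AJ}}]\label{thm_static}
Suppose that $H_0>0$ and that $g$ attains the infimum \eqref{bm}. Then \eqref{stat} has a solution
$u$ with $u>0$ on $M$ and $u-1 \in C^{k,\alpha}_\delta$. Moreover, $H(g) = H_0$.
\end{theorem}

The main result of \cite{AJ} is that the first assertion is false. Let $\cF$ be the class of smooth
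immersions $F:\bar B \to \bR^3$ which are injective except for finitely many double points on the
boundary. That is, there are distinct points $z_1,z_1',\dots,z_n,z_n' \in \partial B$, $n \geq 1$,
such that for $x \neq y$ in $\bar B$,
\begin{equation}\label{double}
F(x) = F(y) \iff \{x,y\} = \{z_i,z_i'\} \text{ for some } i .
\end{equation}
A thin capped tube, bent until its two caps touch, is an example with $H_0>0$.

\begin{theorem}[{\cite[Theorem 1.2]{AJ}}]\label{thm_main}
For every $F \in \cF$, the region $(\bar B, F^*\gE)$ has Bartnik mass zero, and none of its
admissible extensions has ADM mass zero. In particular the infimum \eqref{bm} is not attained.
\end{theorem}

Thus the theorem of Huisken--Ilmanen \cite{HI} that regions of zero mass are locally flat cannot be
improved to give an isometric embedding of the closed region in $\bR^3$. (For the version of the
mass used in \cite{HI}, Dong--Song \cite{DS} proved that the interior does embed.) We know of no
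proof of Theorem \ref{thm_main} other than the original one, to which the recent accounts
\cite{Mc}, \cite{AH} refer.

\medskip

The difficulty in Theorem \ref{thm_main} is to construct extensions of small mass. In \cite{AJ} the
touching sheets are slid apart, the ambient metric is adjusted to restore $\gamma$, and the resulting
errors in $s$ and $H$ are removed by solving a conformal Dirichlet problem on the exterior. These
exteriors pinch to a cusp as the sheets come together. Controlling the sign of the normal derivative
there requires uniform estimates for Green's functions and Poisson kernels, and the boundary Harnack
principle.

We keep from \cite{AJ} the sliding deformation, and the idea of paying for errors with a
superharmonic conformal factor. What is new is that we restore the metric on a whole neighborhood of
the ball. Then there is no error in $H$, and the error in $s$ is confined to a fixed compact set $K$
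at positive distance from the ball. It is absorbed by a conformal factor, chosen in advance, which
equals $1$ near the ball and is strictly superharmonic on $K$. No equation is solved on a
degenerating domain. The construction also yields more than is needed, namely smooth extensions with
no closed minimal surfaces at all; see Theorem \ref{thm_ext} and Remark \ref{rem_variants}.

Theorem \ref{thm_static} has a longer history. Corvino \cite{C} obtained a solution of \eqref{stat}
in the interior by localized deformations of the scalar curvature, and Huang--Martin--Miao \cite{HMM}
studied its behavior at infinity. The proof in \cite{AJ} follows Bartnik's method of Lagrange
multipliers \cite{Ba3}. Its main step is to show that the scalar-flat metrics with given boundary
data form a Banach manifold, using an elliptic boundary value problem for the Einstein operator.
Related surjectivity theorems underlie the later work \cite{An}, \cite{HJ}. We avoid this step by
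treating \eqref{adm} as a system of inequalities. A superharmonic function makes the linearized
inequalities strict, so the usual Kuhn--Tucker argument of convex analysis applies. It produces
multipliers which are non-negative measures, and the potential $u$ is their density.

\medskip

Theorem \ref{thm_static} is proved in Section 2 and Theorem \ref{thm_main} in Section 3. The two
sections are independent, and neither relies on a result of \cite{AJ}. Both use the following
standard formulas. If $v>0$ tends to a constant $v_\infty>0$, with
$v - v_\infty \in C^{k,\alpha}_\delta$ and $\Delta v \in L^1$, then
\begin{equation}\label{conf}
v^5 s(v^4g) = -8\Delta v + s(g)v, \qquad
m_{ADM}(v^4g) = v_\infty^2\, m_{ADM}(g) - \frac{v_\infty}{2\pi}\flux(v).
\end{equation}
Here $\flux(v)$ is the limit as $r \to \infty$ of the outward flux of $\nabla v$ through the sphere
$S_r = \{|x|=r\}$. The metric $v^4 g$ is AF after a dilation of the coordinates near infinity, which
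we perform without further mention.

\section{Minimizers are static}

Throughout this section, $g$ attains the infimum \eqref{bm}, and $m$, $s$, $H$, $\Delta$ refer to
$g$. Recall that given $f \in C_c^\infty(M)$, smooth boundary values and a constant $\f_\infty$,
there is a unique smooth solution of $\Delta \f = f$ with these boundary values and with
$\f - \f_\infty \in C^{k,\alpha}_\delta$. Compact subsets of $M$ are allowed to meet $\dm$.

Let $\cV$ be the vector space of pairs $(h,\f)$, where $h$ is a smooth symmetric 2-tensor with
compact support in the interior of $M$, and $\f$ is such a solution (for some $f$ and $\f_\infty$)
which vanishes on $\dm$. We only use the variations
\begin{equation}\label{gt}
g_t = (1+t\f)^4(g+th), \qquad (h,\f) \in \cV .
\end{equation}
The first lemma is a form of \cite[Lemma 2.1]{AJ}, and is proved in essentially the same way.

\begin{lemma}\label{lem_hor}
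For small $t$, the metric $g_t$ has no horizon.
\end{lemma}

\begin{proof}
Extend $g_t$ to a smooth family of metrics on $\bR^3$. There is an $R$ such that the spheres $S_r$,
$r \geq R$, are strictly convex for all small $t$. Hence all closed minimal surfaces lie inside
$S_R$. Let $\cT_t$ be the closure of the union of the closed immersed minimal surfaces of $g_t$,
together with the bounded components of its complement. By \cite[Lemma 4.1]{HI}, $\partial \cT_t$ is
a smooth closed embedded minimal surface, if nonempty, and it minimizes area in its homology class
in the exterior of $\cT_t$. (The rate of decay is irrelevant here: for large $R$ one can cut $g_t$
off to a flat metric outside $S_{2R}$, keeping the spheres convex.) In particular $\partial\cT_t$ is
stable and has area at most that of $S_R$.

Suppose $g_t$ has a horizon for a sequence $t \to 0$. Then $\bar B \subset \cT_t$, so
$\partial\cT_t$ lies in $M$ and meets every path from $\dm$ to infinity. By the area bound and
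Schoen's curvature estimate for stable minimal surfaces \cite{S}, a subsequence converges smoothly,
possibly with multiplicity, to a closed minimal surface of $g$. The limit still lies in $M$ and meets
every such path, so it is a horizon of $g$, a contradiction.
\end{proof}

Let $s'(h)$ be the linearization of the scalar curvature at $g$, and let
$E = C_c(M) \times C(\dm)$. Define linear maps $T:\cV \to E$ and $\ell:\cV \to \bR$ by
$$T(h,\f) = \big(s'(h) - 8\Delta\f,\ -8N(\f)\big), \qquad
\ell(h,\f) = 32\pi m\,\f_\infty - 8\flux(\f).$$
By \eqref{conf}, $\ell$ is the derivative of $16\pi m_{ADM}(g_t)$ at $t=0$. Consider the convex cone
$$P = \{(\sigma,\eta) \in E : \sigma \geq 0, \text{ and } \eta \geq -C(H_0-H)
\text{ for some constant } C \geq 0\}.$$

\begin{lemma}\label{lem_cone}
One has $E = T(\cV) + P$, and $\ell(h,\f) \geq 0$ whenever $T(h,\f) \in P$.
\end{lemma}

\begin{proof}
For each compact $L \subset M$ there is a pair $(0,\f_L) \in \cV$ with
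$$\Delta\f_L \leq 0 \text{ on } M, \qquad \Delta\f_L<0 \text{ on } L, \qquad N(\f_L)<0 \text{ on } \dm.$$
Indeed, solve the Dirichlet problem with a suitable right side to get the first two properties. Then
subtract a large multiple of the harmonic function which is $0$ on $\dm$ and $1$ at infinity; its
normal derivative is positive by the Hopf lemma. Given $(\sigma,\eta) \in E$, take $L = \supp\sigma$.
Then $(\sigma,\eta) + \lambda T(0,\f_L) \in P$ for large $\lambda$, which proves the first statement.

Now let $T(h,\f) = (\sigma,\eta) \in P$ and $L = \supp h$. We may assume $\sigma>0$ on $L$, since we
can replace $\f$ by $\f + \e\f_L$ and let $\e \searrow 0$ at the end. By \eqref{conf},
$$(1+t\f)^5 s(g_t) = (1+t\f)s + t\sigma + O(t^2),$$
where the error term vanishes outside $L$. So for small $t>0$, $s(g_t)$ is non-negative and
integrable. The metric $g_t$ induces $\gamma$ on $\dm$, and
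$$H(g_t) = H + 4tN(\f) = H - \tfrac12 t\eta \leq H + \tfrac12 Ct(H_0-H) \leq H_0$$
for small $t>0$. Thus $g_t$ is admissible, and it has no horizon by Lemma \ref{lem_hor}. Hence
$m_{ADM}(g_t) \geq m$, and so $\ell(h,\f) \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_static}]
We use M.~Riesz's form of the Hahn--Banach theorem \cite{R}: if $P$ is a convex cone and $V$ a
subspace in a real vector space $E = V+P$, then a linear functional on $V$ which is non-negative on
$V \cap P$ extends to a linear functional on $E$ which is non-negative on $P$.

\step{Step 1: The multipliers.}
By Lemma \ref{lem_cone}, $\ell$ vanishes on the kernel of $T$, and the functional it induces on
$T(\cV)$ extends to a functional on $E$ which is non-negative on $P$. Since $P$ contains all pairs of
non-negative functions, the extension is given by non-negative Radon measures $\mu$ on $M$ and $\nu$
on $\dm$. Thus
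\begin{equation}\label{mult}
\ell(h,\f) = \int_M \big(s'(h) - 8\Delta\f\big)\,d\mu - 8\int_{\dm} N(\f)\,d\nu
\qquad \text{for all } (h,\f) \in \cV.
\end{equation}
Since $P$ contains both of the pairs $\pm(0,H_0-H)$, we also have
\begin{equation}\label{slack}
\int_{\dm}(H_0-H)\,d\nu = 0 .
\end{equation}

\step{Step 2: The static equations.}
Take $h=0$ and $\f$ compactly supported in the interior in \eqref{mult}. By Weyl's lemma,
$\mu = u\,dv$ in the interior, with $u \geq 0$ smooth and harmonic. Now take $\f=0$. The formal
adjoint of $s'$ is $u \mapsto D^2u - (\Delta u)g - u\Ric$, so \eqref{stat} holds in the interior.
Along the geodesics normal to $\dm$, parametrized by distance $\rho$, this gives the linear ODE
$\partial_\rho^2 u = \Ric(\partial_\rho,\partial_\rho)u$. Hence, as in \cite{C}, $u$ extends smoothly
to $\dm$.

Write $\mu = u\,dv + \mu_0$, with $\mu_0$ supported on $\dm$. For $h=0$ and $\f$ of compact support,
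\eqref{mult} and Green's formula give
$$\int_{\dm}\Delta\f\,d\mu_0 + \int_{\dm}N(\f)\,(d\nu - u\,dA) = 0 .$$
The boundary values of $N(\f)$ and $\Delta\f$ can be prescribed independently, by taking
$\f = a\rho + b\rho^2$ near $\dm$ with $a,b \in C^\infty(\dm)$. Therefore $\mu = u\,dv$ and
$\nu = u\,dA$.

\step{Step 3: Behavior at infinity.}
Let $\tilde u$ be the harmonic function with $\tilde u = u$ on $\dm$ and
$\tilde u - 1 \in C^{k,\alpha}_\delta$. Given $f \in C_c^\infty(M)$, choose $(0,\f) \in \cV$ with
$\Delta\f = f$ and $\f_\infty=0$. Then
$$\int_M uf\,dv = \flux(\f) - \int_{\dm}uN(\f)\,dA = \int_M \tilde u f\,dv .$$
The first equality is \eqref{mult}. The second is Green's formula, in which the remaining terms on
$S_r$ are $O(r^{1-2\delta})$ and so tend to zero. Hence $u = \tilde u$. By the strong maximum
principle, $u>0$ in the interior of $M$.

\step{Step 4: The boundary.}
Let $U = \{p \in \dm : u(p)=0\}$. By \eqref{slack}, $\{H<H_0\} \subset U$. For the reverse inclusion
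we argue as in \cite[Theorem 2.10]{AJ}. At a point of $U$ one has $D^2u=0$ by \eqref{stat}, and the
trace of this equation over $T\dm$ reads
\begin{equation}\label{trace}
\Delta_\gamma u + H\,N(u) = 0 .
\end{equation}
The point is a minimum of $u$, so $\Delta_\gamma u \geq 0$ there, and $N(u)>0$ by the Hopf lemma.
Thus $H \leq 0 < H_0$ on $U$. It follows that $U = \{H<H_0\}$ is both open and closed in $\dm$. If
$U = \dm$, then \eqref{trace} gives $H \equiv 0$, and $\dm$ is a horizon. So $U$ is empty, which
means that $u>0$ on $M$ and $H = H_0$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

The substance of Theorem \ref{thm_main} is contained in the following construction.

\begin{theorem}\label{thm_ext}
Let $F \in \cF$. There are smooth AF metrics $\tilde g$ on $\bR^3$, of non-negative integrable scalar
curvature and with $m_{ADM}(\tilde g)$ arbitrarily close to zero, such that $(\bar B,F^*\gE)$ embeds
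isometrically in $(\bR^3,\tilde g)$ and $(\bR^3,\tilde g)$ contains no closed immersed minimal
surface.
\end{theorem}

We first deduce Theorem \ref{thm_main}. As in \cite{AJ}, we use the positive mass theorem with
corners, due to Miao \cite[Theorems 1 and 2]{Mi}; see \cite[Theorems 1 and 2]{MS} for the decay
assumed here. It states that an admissible extension of a region has non-negative ADM mass, and that
if the mass is zero, then the space obtained by gluing the extension to the region is isometric to
Euclidean $\bR^3$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
A smooth embedding of $\bar B$ in $\bR^3$ extends to a diffeomorphism of $\bR^3$ which is a Euclidean
isometry near infinity \cite{P}. So the exteriors of the balls in Theorem \ref{thm_ext} are
admissible extensions with no horizon, and $m_B \leq 0$. By the positive mass theorem, $m_B=0$.

If some admissible extension had mass zero, there would be an isometric embedding
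$G:(\bar B,F^*\gE) \to (\bR^3,\gE)$. The maps $F$ and $G$ are local isometries of the same connected
manifold into $\bR^3$, so they differ by a rigid motion. This is impossible, since $G$ is injective
and $F$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ext}]
Extend $F$ to an immersion of an open neighborhood $W$ of $\bar B$, and put $Y = F(\bar B)$. There
are four steps.

\step{Step 1: Separating the sheets.}
Let $e_i = -dF_{z_i}(z_i) \in \bR^3$ be the image of the inward normal of $B$ at $z_i$. Choose a
smooth map $X:W \to \bR^3$ which equals $e_i$ near $z_i$ and $0$ near $z_i'$, for each $i$, and set
$$F_t = F + tX .$$
For small $t$ these maps are immersions near $\bar B$, and each point of $\bar B$ has a fixed
neighborhood on which they are all injective. With \eqref{double}, this gives:
\begin{itemize}
\item[$(*)$] if $t_j \to 0$, $x_j \neq y_j$, $F_{t_j}(x_j) = F_{t_j}(y_j)$, and $x_j$, $y_j$ converge
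to points $x,y \in \bar B$, then $\{x,y\} = \{z_i,z_i'\}$ for some $i$.
\end{itemize}

We claim that $F_t$ embeds $\bar B$ for small $t>0$. If not, then by $(*)$ there are $t_j \searrow 0$
and points $x_j \to z_i$, $y_j \to z_i'$ in $\bar B$ with $F(x_j) + t_je_i = F(y_j)$. Let $F^{-1}$ be
the local inverse of $F$ near $z_i$. The function $|F^{-1}|^2$ strictly decreases in the direction
$e_i$ near $F(z_i)$. So for large $j$, the point $F^{-1}(F(x_j)+t_je_i)$ lies in the open ball $B$.
It is close to $z_i$ and has the same image under $F$ as $y_j$. This contradicts \eqref{double}.

\step{Step 2: Restoring the metric.}
We construct a compact set $K$ disjoint from $Y$ and, for small $t \geq 0$, a smooth family of
metrics $g_t$ on $\bR^3$, Euclidean outside a fixed ball, such that
\begin{equation}\label{restore}
g_0 = \gE, \qquad F_t^*g_t = F^*\gE \text{ on } \bar B, \qquad g_t \text{ is flat outside } K .
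\end{equation}
The flat metrics $F^*\gE$ and $F_t^*\gE$ agree wherever $dX=0$. The compact set
$Q = \bar B \cap \supp dX$ contains none of the points $z_i$, $z_i'$. By $(*)$, it therefore has an
open neighborhood $V$ such that, for all small $t \geq 0$, $F_t$ is an immersion on $V$ and
\begin{equation}\label{inj}
x \in V, \quad y \in V \cup \bar B, \quad F_t(x) = F_t(y) \quad \Longrightarrow \quad x=y .
\end{equation}
Choose $\zeta \in C_c^\infty(V)$ with $0 \leq \zeta \leq 1$ and $\zeta=1$ near $Q$. Define $g_t$ on
the open set $F_t(V)$ by
$$F_t^*g_t = \zeta\,F^*\gE + (1-\zeta)\,F_t^*\gE \quad \text{on } V,$$
and set $g_t = \gE$ elsewhere. This is a smooth family with $g_0 = \gE$.

At each point of $\bar B \cap V$, either $\zeta=1$ or $dX=0$. At each point $y \in \bar B \setminus V$
one has $dX=0$, and $F_t(y) \notin F_t(V)$ by \eqref{inj}. In all cases $F_t^*g_t = F^*\gE$.

Finally, let $K_0 = \supp\zeta \cap \supp(1-\zeta) \cap \supp dX$, a compact subset of
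$V \setminus \bar B$. Near any point of $V \setminus K_0$, the metric $F_t^*g_t$ coincides with one of
the two flat metrics being interpolated. So $g_t$ is flat outside $F_t(K_0)$. By \eqref{inj} with
$t=0$, $F(K_0)$ is disjoint from $Y$. Let $K$ be a compact neighborhood of $F(K_0)$ disjoint from
$Y$. Then \eqref{restore} holds for small $t$.

\step{Step 3: A subharmonic function.}
We construct a smooth function $\f:\bR^3 \to [0,1]$, independent of $t$ and vanishing near $Y$, and a
constant $b>0$, such that for all small $t$,
\begin{equation}\label{sub}
\Delta_{g_t}\f \geq 0 \text{ on } \bR^3, \qquad \Delta_{g_t}\f \geq b \text{ on } K .
\end{equation}
The set $Y$ is a ball with $n$ pairs of points identified, so it is homotopy equivalent to a wedge of
circles. By Alexander duality, $\bR^3 \setminus Y$ is connected. Hence there is a connected open set
$D \supset K$, with smooth boundary and compact complement, whose closure is disjoint from $Y$. Let
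$w$ be the Euclidean harmonic function on $D$ with $w=0$ on $\partial D$ and $w \to 1$ at infinity.
Then $0<w<1$ in $D$. Fix $\beta>0$ so small that
$$\psi = w - \beta(1+|x|^2)^{-1/2}$$
is positive on $K$. Note that $\psi<0$ on $\partial D$, and that
$\Delta_{\gE}\psi = 3\beta(1+|x|^2)^{-5/2}>0$ on $\bar D$. Since $g_t$ is Euclidean outside a fixed
ball, $\Delta_{g_t}\psi \geq \frac12\Delta_{\gE}\psi$ on $\bar D$ for small $t$.

We now truncate $\psi$, a familiar device in scalar curvature geometry (compare \cite{L}). Let
$\chi:\bR \to \bR$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,\infty)$
and $\chi'=1$ on $[\frac12,\infty)$. Set $\f = \chi(\psi)$ on $D$ and $\f=0$ elsewhere. Then $\f$ is
smooth and vanishes near $Y$, and on $D$,
$$\Delta_{g_t}\f = \chi'(\psi)\Delta_{g_t}\psi + \chi''(\psi)|d\psi|^2_{g_t}
\geq \tfrac12\chi'(\psi)\Delta_{\gE}\psi .$$
This gives \eqref{sub}. Near infinity $\f$ differs from $\psi$ by a constant. So for some constants
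$c$ and $A$,
\begin{equation}\label{asym}
\f = c - A|x|^{-1} + O(|x|^{-2}), \qquad \Delta_{\gE}\f = O(|x|^{-5}),
\end{equation}
with the corresponding bounds on all derivatives.

\step{Step 4: The extensions.}
For small $\e>0$, put $t = \e^2$ and
$$\tilde g = (1-\e\f)^4 g_t .$$
Since $\f$ vanishes on $F_t(\bar B)$, Steps 1 and 2 show that $F_t$ is an isometric embedding of
$(\bar B,F^*\gE)$ in $(\bR^3,\tilde g)$. By \eqref{conf},
$$(1-\e\f)^5 s(\tilde g) = 8\e\,\Delta_{g_t}\f + (1-\e\f)\,s(g_t).$$
Outside $K$ the right side is non-negative, because $s(g_t)=0$ there. On $K$ it is at least
$8b\e - O(\e^2)>0$. By \eqref{asym} and \eqref{conf}, $\tilde g$ is AF with integrable scalar
curvature, and
$$m_{ADM}(\tilde g) = 2\e A(1-\e c) \longrightarrow 0 \quad \text{as } \e \to 0 .$$

It remains to exclude minimal surfaces. Since $|x||d\f|$ is bounded and $g_t-\gE$ has support in a
fixed ball, the Christoffel symbols of $\tilde g$ satisfy $|x||\Gamma| = O(\e)$ uniformly on $\bR^3$.
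So for small $\e$ the Hessian of $|x|^2$ with respect to $\tilde g$, which is
$2\delta_{ij} - 2x^l\Gamma^l_{ij}$, is positive definite everywhere. The restriction of $|x|^2$ to
an immersed minimal surface is then strictly subharmonic and has no maximum. Hence no such surface is
closed.
\end{proof}

\begin{remark}\label{rem_variants}
The extensions in Theorem \ref{thm_ext} are smooth across the boundary of the ball. Theorem
\ref{thm_main} therefore remains true if \eqref{adm} is strengthened to $H(g) = H_0$, a point left
open in \cite[Remark 4.10]{AJ}. It also remains true if all closed minimal surfaces are forbidden,
and for the original definition of the mass in \cite{Ba1}. We make no claim about the version of the
mass in which $\dm$ is required to be outer-minimizing.
\end{remark}

\end{document}
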